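# A dual-basis proof of Stubbe's theorem on totally continuous $\mathcal Q$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stubbe proved that, for a cocomplete category enriched in a small quantaloid, projectivity, complete distributivity, total continuity and being a category of regular presheaves are equivalent. He also identified the totally algebraic categories with the presheaf categories, and obtained two biequivalences. We prove the whole theorem from the definitions, by matrix calculations. The central step is a formula for the totally-below relation in terms of an arbitrary dual basis.

## 1. Introduction

**Known results.** The theorem stated in §2 is due to Stubbe [S, Theorem 1.1]. Its prototype for suplattices is due to Rosebrugh and Wood [RW1]. The proof in [S] passes through nineteen numbered statements. It also imports from [Sa, Sb] free cocompletion by Kan extension, Cauchy completeness, the splitting of idempotent semidistributors, and Morita theory for regular semicategories.

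There are other routes to parts of the theorem.

- Rosebrugh and Wood [RW2] consider a monad on a category in which idempotents split. They identify the idempotent completion of its Kleisli category with its category of split algebras. To apply this here, one must set up the presheaf monad, identify its algebras and Kleisli category, and relate split algebras to the conditions of the theorem.
- Lai and Shen [LS, §§4–5] give the most direct treatment I know of the correspondence between complete distributivity and idempotent distributors. They use an adjoint string on iterated presheaf categories, stability under retracts [PZ], and fixed points of Kan adjunctions.
- Total algebraicity is recast in terms of modules in [HS]. Continuity and algebraicity relative to a class of weights are studied in [LHS].

**What is new.** The contribution is a short proof of the full theorem that uses no result of these papers. A dual basis of $A$ is a family $e$ of objects with a cocontinuous choice of coefficients $K(a)$ expressing each object $a$ as a colimit of $e$. We show directly from the definition of the totally-below relation $\Theta$ that every dual basis satisfies
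$$\Theta(a',a)=\bigvee_i A(a',e_i)\circ K(a)_i .$$
This one formula gives both total continuity and, for presheaf categories, total algebraicity. The proof needs no Kan extensions, monads, iterated presheaf categories, Cauchy completeness or Morita theory, and no separate interpolation lemma. A step-by-step comparison is in §6.

**Borrowed ideas.** Dual bases, and parts (a) and (b) of Lemma 2, adapt the classical treatment of projective modules over a ring. Idempotent matrices are used for quantale modules in [Ru], and the related Hilbert bases in [RR]. For presheaf categories the formula for $\Theta$ is [S, Lemma 8.1], where it comes after the main theorem and is not used to prove it. The formula is also akin to the transport of a left adjoint along a retraction in [PZ, LS]. The facts in §3 are standard, and we include their proofs so that nothing is imported.

## 2. Definitions and statement

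The definitions are those of [S, Sa, Sb], written in matrix notation.

**Matrices.** Fix a small quantaloid $\mathcal Q$, that is, a small category whose hom-sets are complete lattices and whose composition preserves joins in each variable. A *typed set* $I$ assigns an object $ti$ of $\mathcal Q$ to each $i\in I$. An $I\times J$ *matrix* has entries $M(i,j)\colon tj\to ti$. A *column* is a matrix for which $J$ is a singleton, and its type is the type of that single index.

Matrices are ordered entrywise and multiplied by $(MN)(i,k)=\bigvee_j M(i,j)\circ N(j,k)$. Identity matrices are written $1$. Multiplication preserves joins in each variable, so it has residuals:
$$LM\le N\iff M\le L\backslash N\iff L\le N/M .$$
The entry $(L\backslash N)(j,k)$ is the residual of column $j$ of $L$ and column $k$ of $N$. Associativity gives
$$(LM)\backslash N=M\backslash(L\backslash N),\qquad (L\backslash N)/M=L\backslash(N/M).\tag{A}$$

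**Categories and presheaves.** A *regular semicategory* is a square matrix $B$, indexed by a typed set $B_0$, with $BB=B$. It is a *category* if also $1\le B$.

Regular semicategories are the objects of $\mathsf{RSDist}(\mathcal Q)$. An arrow from $B$ to $B'$ is a matrix $M$ with $B'M=M=MB$. Composition is multiplication, and the identity on $B$ is $B$. The full sub-2-category on the categories is $\mathsf{Dist}(\mathcal Q)$, whose arrows are called distributors.

The category $\mathcal RB$ of *regular presheaves* consists of the columns $\varphi$ with $B\varphi=\varphi$, with homs $\mathcal RB(\varphi,\psi)=\varphi\backslash\psi$. When $B$ is a category, this is the presheaf category $\mathcal PB$. When $B$ is the identity matrix on $I$, it consists of all $I$-indexed columns, and we write it $\mathcal Q^I$.

**Families and functors.** A *family* in a category $A$ is a type-preserving map $x\colon I\to A_0$. Objects count as one-element families. We write $A(x,y)$ for the matrix with entries $A(x_i,y_j)$, so that
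$$1\le A(x,x),\qquad A(x,y)A(y,z)\le A(x,z).$$
The family of all objects is written $\mathrm{id}$, or $-$ when it is an argument.

For families with the same index set, $x\le y$ means $1\le A(x,y)$, and $x\cong y$ means $x\le y\le x$. The latter is equivalent to $A(x,-)=A(y,-)$, and also to $A(-,x)=A(-,y)$. In $\mathcal RB$ this order is the entrywise order, so there $\cong$ is equality.

A *functor* $F\colon A\to D$ is a type-preserving map with $A(x,y)\le D(F(x),F(y))$. Functors are ordered pointwise. An adjunction $F\dashv G$ means $D(F(x),y)=A(x,G(y))$. An *equivalence* is a functor with an inverse up to $\cong$. It therefore preserves homs and is left adjoint to that inverse.

**Colimits.** Let $x$ be an $I$-indexed family and $M$ an $I\times J$ matrix. The *colimit* $x*M$ is the $J$-indexed family determined up to $\cong$ by
$$A(x*M,\,y)=M\backslash A(x,y)\quad\text{for all }y.\tag{C}$$
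It is computed column by column. The category $A$ is *cocomplete* if all such colimits exist. A functor between cocomplete categories is *cocontinuous* if $F(x*M)\cong F(x)*M$ for all $x$ and $M$. These categories and functors form $\mathsf{Cocont}(\mathcal Q)$.

In [Sa], (C) is imposed for a functor $x$ and a distributor $M$. This gives the same notions. Families and matrices are functors and distributors on discrete categories, and for a distributor $M$ the family $x*M$ is a functor by (R5) below.

Put $\sup M=\mathrm{id}*M$. By (C), $\sup\colon\mathcal PA\to A$ is left adjoint to the Yoneda embedding $a\mapsto A(-,a)$.

**The totally-below relation.** For cocomplete $A$, let $\Theta$ be the largest $A_0\times A_0$ matrix such that
$$\Theta\,A(-,\sup\varphi)\le\varphi\quad\text{for all }\varphi\in\mathcal PA.\tag{T}$$
Explicitly, $\Theta=\bigwedge_\varphi \varphi/A(-,\sup\varphi)$. The matrix $A\Theta A$ also satisfies (T), so $A\Theta=\Theta=\Theta A$. Thus $\Theta$ is also the largest distributor satisfying (T), which is its definition in [S].

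An object $a$ is *totally compact* if $1\le\Theta(a,a)$. Let $c$ be the family of all totally compact objects, and put $\Sigma=A(-,c)A(c,-)$.

An arrow $G$ of $\mathsf{Cocont}(\mathcal Q)$ is an *epimorphism* if $HG\cong H'G$ implies $H\cong H'$ for all arrows $H,H'$ of $\mathsf{Cocont}(\mathcal Q)$.

**Theorem (Stubbe).** Let $A$ be a cocomplete $\mathcal Q$-category.

**I.** The following are equivalent.

- (1) $A$ is *projective*: in $\mathsf{Cocont}(\mathcal Q)$, every arrow $A\to D$ factors up to $\cong$ through every epimorphism $E\to D$.
- (2) $A$ is *completely distributive*: $\sup\colon\mathcal PA\to A$ has a left adjoint.
- (3) $A$ is *totally continuous*: $\sup\Theta\cong\mathrm{id}$.
- (4) $A\simeq\mathcal RB$ for some regular semicategory $B$.

**II.** The following are equivalent.

- (5) $A$ is *totally algebraic*: $\sup\Sigma\cong\mathrm{id}$.
- (6) $A\simeq\mathcal PB$ for some category $B$.

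**III.** The assignments $B\mapsto\mathcal RB$ and $M\mapsto(\varphi\mapsto M\varphi)$ define biequivalences
$$\mathsf{RSDist}(\mathcal Q)\simeq\mathsf{Cocont}_{\sf tc}(\mathcal Q),\qquad \mathsf{Dist}(\mathcal Q)\simeq\mathsf{Cocont}_{\sf ta}(\mathcal Q)$$
onto the full sub-2-categories of totally continuous and totally algebraic objects. They commute with the inclusions.

## 3. Rules for colimits

Let $A$ and $D$ be cocomplete.

**(R1)** *$x*M\le y$ if and only if $M\le A(x,y)$. In particular, $M\le A(x,x*M)$.*

By (C), both conditions say $1\le M\backslash A(x,y)$.

**(R2)** *$(x*M)*N\cong x*(MN)$.*

This is (C) and the first identity in (A).

**(R3)** *$\sup A(-,x)\cong x$. Hence, by (R2), $\sup\bigl(A(-,x)M\bigr)\cong x*M$.*

We need $A(-,x)\backslash A(-,y)=A(x,y)$. Composition in $A$ gives $\ge$. Conversely, if $A(-,x)N\le A(-,y)$, then taking the rows at $x$ gives $N\le A(x,x)N\le A(x,y)$.

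**(R4)** *A family in $\mathcal RB$ is a matrix $X$ with $BX=X$, and $X*M=XM$. So $\mathcal RB$ is cocomplete and its inclusion in $\mathcal Q^{B_0}$ is cocontinuous.*

Indeed, $BXM=XM$ and $(XM)\backslash Y=M\backslash(X\backslash Y)$.

**(R5)** *For an $I$-indexed family $x$, the map $\varphi\mapsto x*\varphi$ is a cocontinuous functor $\mathcal Q^I\to A$. In particular, $\sup\colon\mathcal PA\to A$ is a cocontinuous functor.*

By (R1), $\varphi\backslash\psi\le\varphi\backslash A(x,x*\psi)=A(x*\varphi,x*\psi)$. Cocontinuity follows from (R2) and (R4).

**(R6)** *Left adjoints, and in particular equivalences, are cocontinuous.*

If $F\dashv G$, then $D(F(x*M),y)=A(x*M,G(y))=M\backslash A(x,G(y))=M\backslash D(F(x),y)$.

**Lemma 1.** If $G\colon E\to D$ is an epimorphism in $\mathsf{Cocont}(\mathcal Q)$, then every family $d$ in $D$ satisfies $d\cong G(y)$ for $y=\sup D(G(-),d)$.

*Proof.* We may assume that $d$ is a single object. Put $d'=G(y)$, so that $d'\cong G(-)*D(G(-),d)$. By (R1), $d'\le d$ and $D(G(-),d)\le D(G(-),d')$. Hence
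$$D(G(-),d)=D(G(-),d').$$

To cancel $G$, let $V$ be the category whose objects are the $\mathcal Q$-arrows with domain $td$, typed by their codomains, with $V(f,g)=f/g$. Isomorphic objects of $V$ are equal. A family in $V$ is a column $v$ of type $td$, and the second identity in (A) says that $v*M=M\backslash v$. So $V$ is cocomplete.

The maps $D(-,d),\,D(-,d')\colon D\to V$ are functors by composition in $D$, and are cocontinuous by (C). They agree after composition with $G$, so they are equal. Thus $d\cong d'$. ∎

## 4. Dual bases

**Definition.** A *dual basis* of a cocomplete category $A$ consists of a family $e\colon I\to A_0$ and a cocontinuous functor $K\colon A\to\mathcal Q^I$ such that
$$e*K(a)\cong a\quad\text{for all }a\in A_0 .$$

For a family $x$, we regard $K(x)$ as the matrix with columns $K(x_j)$. By (R4), cocontinuity of $K$ reads $K(x*M)=K(x)M$.

**Lemma 2.** Let $(e,K)$ be a dual basis of $A$.

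- (a) $A$ is projective.
- (b) $B=K(e)$ is a regular semicategory, and $K$ gives an equivalence $A\simeq\mathcal RB$.
- (c) $\Theta=A(-,e)K(-)$, and $A$ is totally continuous.

*Proof.* (a) Let $F\colon A\to D$ be cocontinuous and let $G\colon E\to D$ be an epimorphism. Lemma 1 gives a family $y$ with $G(y)\cong F(e)$. The functor $H(a)=y*K(a)$ is cocontinuous by (R5), and
$$GH(a)\cong F(e)*K(a)\cong F(e*K(a))\cong F(a).$$

(b) Cocontinuity of $K$ gives
$$K(e*\varphi)=B\varphi\quad\text{for all }\varphi\in\mathcal Q^I .$$
Taking $\varphi=K(a)$ gives $K(a)=BK(a)$. Letting $a$ run through $e$ gives $B=BB$. So $K$ takes values in $\mathcal RB$, and $K(e*\varphi)=\varphi$ for $\varphi\in\mathcal RB$. Since also $e*K(a)\cong a$, the functor $\varphi\mapsto e*\varphi$ on $\mathcal RB$ is inverse to $K$.

(c) Put $\Lambda=A(-,e)K(-)$. Its columns are presheaves, and (R3) gives
$$\sup\Lambda\cong e*K(-)\cong\mathrm{id}.$$
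So it suffices to prove $\Theta=\Lambda$.

Apply (T) to $\varphi=\Lambda(-,a)$, whose supremum is $a$. This gives $\Theta(-,a)=\Theta A(-,a)\le\Lambda(-,a)$. Hence $\Theta\le\Lambda$.

Conversely, let $\varphi\in\mathcal PA$. Functoriality and then cocontinuity of $K$ give
$$K(-)\,A(-,\sup\varphi)\le K(\sup\varphi)=K(-)\,\varphi .$$
Multiply on the left by $A(-,e)$. Since $\sup\Lambda\le\mathrm{id}$ means $\Lambda\le A$ by (R1), we obtain
$$\Lambda\,A(-,\sup\varphi)\le\Lambda\varphi\le A\varphi=\varphi .$$
Thus $\Lambda$ satisfies (T), and $\Lambda\le\Theta$. ∎

## 5. Proof of the theorem

### Part I

Let (0) be the statement that $A$ has a dual basis. By Lemma 2, (0) implies (1), (3) and (4). Four implications remain.

**(1) ⇒ (0).** The functor $\sup\colon\mathcal PA\to A$ is cocontinuous by (R5) and essentially surjective by (R3), so it is an epimorphism. Projectivity gives a cocontinuous $K\colon A\to\mathcal PA\subseteq\mathcal Q^{A_0}$ with $\sup K(a)\cong a$. Then $(\mathrm{id},K)$ is a dual basis.

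**(3) ⇒ (2).** Since $A\Theta=\Theta=\Theta A$, the formula $T(a)=\Theta(-,a)$ defines a functor $A\to\mathcal PA$. By (T), functoriality of $\sup$, and (3), in that order,
$$A(a,\sup\varphi)\le T(a)\backslash\varphi\le A(\sup T(a),\sup\varphi)=A(a,\sup\varphi).$$
So $T\dashv\sup$.

**(2) ⇒ (0).** Let $K\dashv\sup$. Then $K$ is cocontinuous by (R6), and $a\le\sup K(a)$. From $a\le\sup A(-,a)$ the adjunction gives $K(a)\le A(-,a)$, so $\sup K(a)\le a$ by (R1). Thus $(\mathrm{id},K)$ is a dual basis.

**(4) ⇒ (0).** Let $K\colon A\to\mathcal RB$ be an equivalence. It is cocontinuous by (R6). Since $BB=B$, the matrix $B$ is a family in $\mathcal RB$. Let $e$ be its image under the inverse equivalence, so that $K(e)=B$. Then
$$K(e*K(a))=BK(a)=K(a),$$
and hence $e*K(a)\cong a$. Thus $(e,K)$ is a dual basis.

### Part II

**(6) ⇒ (5).** Take the dual basis $(e,K)$ just constructed, now with $1\le B$. For $\varphi\in\mathcal PB$ we have $\varphi\le B\backslash\varphi\le1\backslash\varphi=\varphi$. As $K$ preserves homs, it follows that $A(e,a)=B\backslash K(a)=K(a)$. Lemma 2(c) therefore reads
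$$\Theta=A(-,e)A(e,-).$$
In particular $\Theta(e,e)\ge1$, so every $e_i$ is totally compact. Hence $\Theta\le\Sigma\le A$, and
$$\mathrm{id}\cong\sup\Theta\le\sup\Sigma\le\sup A\cong\mathrm{id}.$$

**(5) ⇒ (6).** Consider the map $K(a)=A(c,a)$, which is a functor by composition in $A$. By (R3), applying (T) to the columns of $A(-,x)M$ gives $\Theta\,A(-,x*M)\le A(-,x)M$. Using $1\le\Theta(c,c)$, then this inequality, then (R1), we obtain
$$A(c,x*M)\le\Theta(c,c)\,A(c,x*M)\le A(c,x)M\le A(c,x)A(x,x*M)\le A(c,x*M).$$
So $K(x*M)=K(x)M$, and $K$ is cocontinuous. By (R3) and (5), $c*K(-)\cong\sup\Sigma\cong\mathrm{id}$.

Thus $(c,K)$ is a dual basis. The matrix $B=K(c)=A(c,c)$ is a category, and Lemma 2(b) gives $A\simeq\mathcal PB$.

### Part III

An arrow $M$ from $B$ to $B'$ in $\mathsf{RSDist}(\mathcal Q)$ is a family in $\mathcal RB'$. By (R4) and (R5), $\mathcal RM\colon\varphi\mapsto M\varphi$ is a cocontinuous functor $\mathcal RB\to\mathcal RB'$. This assignment preserves composition, identities and order. We recover $M$ as $(\mathcal RM)(B)=MB$.

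Conversely, every cocontinuous $F\colon\mathcal RB\to\mathcal RB'$ satisfies
$$F(\varphi)=F(B\varphi)=F(B)\varphi .$$
Letting $\varphi$ run through the columns of $B$ gives $F(B)=F(B)B$. Also $B'F(B)=F(B)$, because $F(B)$ is a family in $\mathcal RB'$. So $F(B)$ is an arrow from $B$ to $B'$, and $F=\mathcal R(F(B))$.

Hence $M\mapsto\mathcal RM$ and $F\mapsto F(B)$ are mutually inverse monotone maps, and the 2-functor $\mathcal R$ is an isomorphism on each hom-poset.

By Parts I and II, the objects equivalent to one in its image are exactly the totally continuous ones, and for its restriction to $\mathsf{Dist}(\mathcal Q)$ they are exactly the totally algebraic ones. These equivalences lie in $\mathsf{Cocont}(\mathcal Q)$ by (R6). This gives both biequivalences. The second is a restriction of the first, so they commute with the inclusions. ∎

## 6. Comparison with earlier proofs

Statement numbers refer to the arXiv version of [S] dated October 8, 2005.

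| Step | Earlier arguments | Here |
|---|---|---|
| Epimorphisms are surjective | Free cocompletion and duality with $\mathcal Q^{\rm op}$ [S, 2.1–2.3] | Test against $D(-,d)$ |
| $\mathcal RB$ satisfies (1)–(3) | Essential localization [Sb], Kan extensions and retracts [S, 3.1–3.3]; for (2), adjoints on $\mathcal{PP}A$ and retracts [LS, §4] | Lemma 2(a), (c), and (3) ⇒ (2) |
| Constructing $A\simeq\mathcal RB$ | Interpolation, followed by splitting an idempotent [S, 5.5, 6.1] or by a Kan adjunction [LS, §4] | $K(e*\varphi)=B\varphi$ |
| (6) ⇒ (5) | Morita uniqueness of the splitting, and Cauchy completeness [S, 6.1, 7.6] | Read off from Lemma 2(c) |
| Part III on arrows | Morita theorem imported from [Sb] | $F(\varphi)=F(B)\varphi$ |

Two results proved separately in [S] are now special cases of Lemma 2.

- If $A$ is totally continuous, then $(\mathrm{id},T)$ is a dual basis with $T(\mathrm{id})=\Theta$. Part (b) gives the interpolation property $\Theta\Theta=\Theta$ of [S, 5.5], together with $A\simeq\mathcal R\Theta$.
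- For any regular semicategory $B$, the columns of $B$ and the inclusion $\mathcal RB\subseteq\mathcal Q^{B_0}$ form a dual basis. Part (c) gives $\Theta(\psi,\varphi)=(\psi\backslash B)\varphi$ on $\mathcal RB$. For categories $B$ this is [S, 8.1].

Finally, the proof of (3) ⇒ (2) in [S, 5.4] uses the inequality $A(-,\sup\varphi)\le\varphi$. This fails already for the empty downset of a suplattice. The inequality actually needed there is $T(\sup\varphi)\le\varphi$, which is (T), so the conclusion is unaffected.
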